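\documentclass[nofootinbib,aps,preprint]{revtex4}
\usepackage{amsmath}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\mh}{\hat m}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\e}{\epsilon}

\begin{document}

\title{SU(3) breaking in lightcone distribution amplitudes beyond leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gell-Mann--Okubo relation among the lightcone distribution amplitudes (LCDAs) of $\pi$, $K$ and $\eta$ is known at first order in the quark masses, for twists 2 and 3. It is extended here to higher orders and to every twist, with $\pi^0$--$\eta$--$\eta'$ mixing included. In the combined chiral and $1/N_c$ expansion, all loops are shown to cancel in a suitably normalized matrix of LCDAs through next-to-next-to-leading order. The second-order violation of the relation is then fixed, with no free parameter, by the mass dependence of the pion and kaon LCDAs. Without any expansion in $1/N_c$, all linear relations implied by flavor symmetry are found. Four hold through second order in the quark mass differences, and one holds through third order. At twist 3, the violation for the lowest moment obeys a closed evolution equation that is exact in the quark masses.
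\end{abstract}

\maketitle

\section{Introduction}

Hard exclusive amplitudes with a light meson depend on long-distance physics through lightcone distribution amplitudes (LCDAs). Comparing channels with $\pi$, $K$ and $\eta$ therefore requires the flavor dependence of these functions. The basic model-independent constraint is of the Gell-Mann--Okubo (GMO) type,
\begin{equation}
\label{gmo}
\phi_\pi(x)+3\phi_\eta(x)=2\bigl[\phi_{K^+}(x)+\phi_{K^-}(x)\bigr].
\end{equation}
It was found in chiral perturbation theory (ChPT) by Chen and Stewart at twist 2 \cite{CS}, and by Chen, Tsai and Weng at twist 3 \cite{CTW}. They showed that the one-loop chiral logarithms affect only the normalizations. Kim and Leibovich \cite{KL} derived the relation, weighted by decay constants, from mass insertions in soft-collinear effective theory. Equation~(\ref{gmo}) has been tested on the lattice \cite{LP3}, and the linear mass dependence behind it is used in chiral extrapolations \cite{RQCD}.

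All these derivations stop at first order in the quark masses. They also assume isospin symmetry and treat the $\eta$ as a pure octet. Mixing with the $\eta'$ is usually added through the quark-flavor ansatz \cite{FKS,Agaev}. For masses and decay constants, more is known. They have been computed at next-to-next-to-leading order (NNLO) \cite{NNLO} in large-$N_c$ ChPT \cite{KaL}, which counts $p^2\sim m_q\sim 1/N_c\sim\delta$. They have also been expanded about the SU(3)-symmetric point \cite{QCDSF,Horsley}. We know of no corresponding relation between the $\pi$, $K$ and $\eta$ LCDAs beyond first order.

In this paper we obtain two such relations. Both hold for any twist and any number of gluons accompanying the quark pair. The first is valid in the isospin limit through NNLO:
\begin{equation}
\label{main}
\phi_\pi+3\phi_8-2\bigl[\phi_{K^+}+\phi_{K^-}\bigr]
=(m_s-\mh)^2\,\frac{\partial^2}{\partial\mh\,\partial m_s}\bigl[\phi_{K^+}+\phi_{K^-}\bigr]+\Or(\delta^3).
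\end{equation}
Here $\mh=(m_u+m_d)/2$, and $\phi_8$ is a combination of the physical $\eta$ and $\eta'$ LCDAs, fixed by their decay constants. In the same counting, Eq.~(\ref{gmo}) for the physical $\eta$ is already violated at $\Or(\delta)$. The second relation, Eq.~(\ref{third}), uses neither chiral symmetry nor large $N_c$. It involves isospin-violating amplitudes, and its error is of fourth order in the mass differences.

Section II defines the matrix of LCDAs. In Sec.~III we show that the loops cancel and derive Eq.~(\ref{main}). Section IV classifies the relations at every order of SU(3) breaking. In Sec.~V we check them against the evolution at twist 3, and Sec.~VI contains our conclusions.

\section{LCDAs for the pseudoscalar nonet}

Moments of LCDAs are matrix elements of local operators, and all our statements are made moment by moment. We work in pure QCD, in a mass-independent scheme, with $M=\mathrm{diag}(m_u,m_d,m_s)$. Consider $O_A=\bar qA\Gamma q$, where $A$ is a flavor matrix and $\Gamma$ is any string of Dirac matrices, covariant derivatives and gluon field strengths.

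Among the irreducible Lorentz components of $O_A$, only symmetric traceless tensors connect the vacuum to a spinless meson $P$. Contracting a tensor of rank $r$ with a lightlike vector $n$, we write
\begin{equation}
\label{FP}
\langle 0|O_A|P(p)\rangle=(n\cdot p)^r\,\tr[AF_P].
\end{equation}
Every invariant amplitude of the original operator is a linear combination of such matrices $F_P$, with coefficients polynomial in $m_P^2$. We denote these combinations by $F_P$ as well. This covers the twist-2 and twist-3 LCDAs of Ref.~\cite{KL} and the twist-4 LCDAs of Ref.~\cite{BBL}, provided that no power of a mass is divided out.

For the normalization we use
\begin{equation}
\langle 0|\bar qA\gamma^\mu\gamma_5q|P\rangle=ip^\mu\,\tr[Af_P],\qquad
\langle 0|\bar qAi\gamma_5q|P\rangle=\tr[Ah_P].
\end{equation}
Let $N_P=f_P$ if $O_A$ conserves chirality, and $N_P=h_P$ if it flips chirality. As $P$ runs over the nonet, the $N_P$ form a basis of the $3\times3$ matrices. We can thus define a bilinear form $\Phi(A,B)$ by
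\begin{equation}
\label{Phi}
\Phi(A,N_P)=\tr[AF_P]\qquad\text{for all nine }P.
\end{equation}
This definition is unchanged by linear transformations among the states, so it needs no mixing scheme.

Let $E_{ij}$ be the matrix units. The LCDA of the flavored meson with quark $i$ and antiquark $j$ is $\phi_{ij}=\Phi(E_{ji},E_{ij})$. For the neutral mesons we take
\begin{equation}
T_0=\tfrac{1}{\sqrt3}\,\mathrm{diag}(1,1,1),\quad
T_3=\tfrac1{\sqrt2}\,\mathrm{diag}(1,-1,0),\quad
T_8=\tfrac1{\sqrt6}\,\mathrm{diag}(1,1,-2).
\end{equation}
With $F_P^a=\tr[T_aF_P]$ and $N_P^a=\tr[T_aN_P]$, we have
\begin{equation}
\Phi_{ab}\equiv\Phi(T_a,T_b)=\sum_{P=\pi^0,\eta,\eta'}F^a_P\,(N^{-1})^P_b .
\end{equation}
In the isospin limit $\Phi_{33}=\phi_\pi$, and
\begin{equation}
\label{phi8}
\phi_8\equiv\Phi_{88}=w\,\phi_\eta+(1-w)\,\phi_{\eta'},\qquad
w=\frac{N^8_\eta N^0_{\eta'}}{N^8_\eta N^0_{\eta'}-N^8_{\eta'}N^0_\eta},
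\end{equation}
where $\phi_P=F^8_P/N^8_P$. Only the octet LCDAs of $\eta$ and $\eta'$ appear, and the normalization of the singlet current cancels in $w$.

Under charge conjugation we may choose operators with $O_A\to\pm O_{A^T}$, and we label the amplitudes $\phi^\pm$ accordingly. Then $\phi^\pm_{ij}=\pm\phi^\pm_{ji}$, and $\Phi_{ab}$ has only an even part. At twist 2, $\phi^\pm(x)=[\phi(x)\pm\phi(1-x)]/2$. It is convenient to introduce
\begin{equation}
\label{D}
D_{ij}=\Phi(H_{ij},H_{ij})-\phi^+_{ij},\qquad H_{ij}=\frac{E_{ii}-E_{jj}}{\sqrt2}.
\end{equation}
Since $H_{ud}=T_3$ and $H_{us,ds}=(\sqrt3\,T_8\pm T_3)/2$, the $D_{ij}$ are equivalent to
\begin{align}
\G&\equiv2(D_{us}+D_{ds})=\Phi_{33}+3\Phi_{88}-2\bigl(\phi^+_{K^+}+\phi^+_{K^0}\bigr),\nonumber\\
\label{GI}
I_1&\equiv D_{us}-D_{ds}=\tfrac{\sqrt3}{2}(\Phi_{38}+\Phi_{83})-\bigl(\phi^+_{K^+}-\phi^+_{K^0}\bigr),\\
I_2&\equiv D_{ud}=\Phi_{33}-\phi^+_{\pi^+}.\nonumber
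\end{align}
For $m_u=m_d$, $I_1$ and $I_2$ vanish and $\G$ is the left side of Eq.~(\ref{main}).

\section{SU(3) breaking effects at second order in the quark masses}

In large-$N_c$ ChPT the nonet is described by $U=e^{i\varphi/F}\in\mathrm{U}(3)$. We use the standard counting rules \cite{KaL}. Relative to the leading term,
\begin{itemize}
\item each factor $M$ and each extra pair of derivatives costs $\delta$;
\item each extra flavor trace and each factor $\ln\det U$ costs $1/N_c\sim\delta$;
\item each meson loop costs $\delta^2$, because $F^2\sim N_c$.
\end{itemize}
The second rule counts quark loops and insertions of the anomaly, so it applies to $O_A$ as it does to the currents. The anomalous mass term $M_0^2$ is $\Or(\delta)$. Hence the $\eta$--$\eta'$ mixing angle is of order one, and we never expand in it. Remainders are quoted at fixed mass ratios and up to logarithms.

\subsection{Cancellation of the chiral loops}

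We adapt the tadpole argument of Ref.~\cite{CS} to the nonet and to the general operator in Eq.~(\ref{FP}). Since $n^2=0$, the effective operator has at least $r$ derivatives. At leading order it has exactly $r$, all of the form $n\cdot\partial$.

Set $\ell=U\,(n\cdot\partial)U^\dagger$. The most general leading term is $\tr[AW]$ for a left-handed operator and $\tr[AWU]$ for a chirality-flipping one. Here $W$ is a polynomial in $\ell$ and its derivatives, and parity fixes the term of opposite chirality. For $r\geq1$, the only part of $W$ linear in $\ell$ is $(n\cdot\partial)^{r-1}\ell$. In the first case this is a derivative of the current. In the second case,
\begin{equation}
\bigl[(n\cdot\partial)^{r-1}\ell\bigr]U=-(n\cdot\partial)^rU+\text{terms at least quadratic in }\ell,
\end{equation}
which gives a derivative of the pseudoscalar density. For $r=0$ there is no leading pseudoscalar term in the first case, and only the density in the second. Therefore
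\begin{equation}
\label{split}
O_A=c\,O^N_A+Q_A+X_A .
\end{equation}
The operator $O^N_A$ is the appropriate total derivative of the complete axial current or pseudoscalar density, including its higher-order terms. The operator $Q_A$ is of leading order and at least quadratic in $\ell$. The remainder $X_A$ is $\Or(\delta)$.

With a phase absorbed in $c$, the first term gives $F_P=cN_P$ exactly. It contributes $c\,\tr AB$ to $\Phi$, whatever loops and mixing are contained in $N_P$.

The second term has no one-meson vertex. The leading Lagrangian has no cubic vertex, so the only graph through $\Or(\delta^2)$ is the tadpole on the three-meson vertex of $Q_A$. Every term in $\ell$ contains a differentiated field, and only one of the three fields is external. At least one derivative therefore acts inside the loop, giving
\begin{equation}
\int\frac{d^dk}{(2\pi)^d}\,\frac{(n\cdot k)^s}{k^2-m_{P'}^2}=0,\qquad s\geq1 .
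\end{equation}
This holds separately for each mass eigenstate $P'$ in the loop, so $Q_A$ does not contribute.

Loops with $X_A$ start at $\Or(\delta^3)$. At tree level, its matrix element is a polynomial in $M$ and $m_P^2$ acting on $v_P=\langle0|\varphi|P\rangle$. We need $v_P$ and $m_P^2$ only to relative order $\delta$, where there are no loops. To that accuracy the currents and the equation of motion give
\begin{equation}
\label{eom}
N_P=\text{const}\times(1+\zeta)\,v_P,\qquad m_P^2\,v_P=\mathcal M^2v_P .
\end{equation}
The linear maps $\zeta$ and $\mathcal M^2$ are $\Or(\delta)$, are polynomial in $M$, and obey the trace rule. For example, at lowest order $\mathcal M^2v=B_0\{M,v\}+\frac13M_0^2\,\tr\,v$. Neither map depends on $P$. We can thus eliminate $m_P^2$ and $v_P$ in favor of $N_P$, and no mixing angle is left. The same step removes any explicit powers of $m_P^2$ in an invariant amplitude. Composing such maps preserves the trace rule.

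It follows that $\Phi$ is a polynomial in $M$ through $\Or(\delta^2)$. For $\tr A=0$, the terms allowed by the counting and by charge conjugation are
\begin{align}
\Phi^+(A,B)={}&(c_0+c_s\,\tr M)\,\tr AB+c_1\,\tr M\{A,B\}+c_2\,\tr M^2\{A,B\}\nonumber\\
\label{poly}
&+c_3\,\tr[MAMB]+c_4\,\tr[MA]\,\tr B+\Or(\delta^3),\\
\label{polyodd}
\Phi^-(A,B)={}&d_1\,\tr M[B,A]+d_2\,\tr M^2[B,A]+\Or(\delta^3).
\end{align}
The coefficients depend on the moment, on $N_c$ and on the renormalization scale, but not on the quark masses. The two double-trace coefficients $c_s$ and $c_4$ are $\Or(1/N_c)$.

\subsection{Relations between the LCDAs}

For flavored mesons and for the combinations (\ref{D}), Eq.~(\ref{poly}) gives
\begin{align}
\label{flav}
\phi^+_{ij}&=c_0+c_s\,\tr M+c_1(m_i+m_j)+c_2(m_i^2+m_j^2)+c_3\,m_im_j,\\
\label{Dc3}
D_{ij}&=c_3\Bigl[\tfrac12(m_i^2+m_j^2)-m_im_j\Bigr]=\tfrac12\,c_3\,(m_i-m_j)^2 .
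\end{align}
In the isospin limit we find $\G=2c_3(m_s-\mh)^2$ and $\partial^2\phi_K^+/\partial\mh\,\partial m_s=c_3$. Since $\phi_{K^+}+\phi_{K^-}=2\phi_K^+$, this proves Eq.~(\ref{main}).

First derivatives are also enough. From Eq.~(\ref{flav}),
\begin{equation}
\frac{\partial\phi^+_K}{\partial\mh}=2c_s+c_1+2c_2\mh+c_3m_s,\quad
\frac{\partial\phi_\pi}{\partial\mh}=2c_s+2c_1+(4c_2+2c_3)\mh,\quad
\frac{\partial\phi_\pi}{\partial m_s}=c_s ,
\end{equation}
so that
\begin{equation}
\label{slope}
\phi_\pi+3\phi_8-4\phi_K^+=(m_s-\mh)\left[2\frac{\partial\phi_K^+}{\partial\mh}-\frac{\partial\phi_\pi}{\partial\mh}-2\frac{\partial\phi_\pi}{\partial m_s}\right]+\Or(\delta^3).
\end{equation}
Thus $\phi_8$ is determined through NNLO by pion and kaon correlators, which have no disconnected quark contractions.

The pure mass corrections can be summed. At any order in $\delta$, the terms with no factor $1/N_c$ come from single-trace tree graphs, and Eq.~(\ref{eom}) can be iterated for them. They have the form $\tr[M^aAM^bB]$. Their even part gives
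\begin{equation}
\phi^+_{ij}=S(m_i,m_j),\qquad \Phi(H_{ij},H_{ij})=\tfrac12\bigl[S(m_i,m_i)+S(m_j,m_j)\bigr],
\end{equation}
with one symmetric function $S$. Let $K(a,b)$ denote $\phi_K^+$ at $m_u=m_d=a$ and $m_s=b$. Then
\begin{equation}
\label{resum}
\phi_\pi+3\phi_8-4\phi_K^+=2\bigl[K(\mh,\mh)+K(m_s,m_s)-K(\mh,m_s)-K(m_s,\mh)\bigr]+\Or(\delta^2/N_c).
\end{equation}
Every single-trace term satisfies this equation identically, and $c_s$ cancels on each side.

No relation can give $\phi_8$ from flavored mesons through $\Or(\delta^3)$. At that order the term $\tr[MA]\,\tr[MB]$ is allowed. It contributes to $\phi_8$, but to no flavored meson at any quark masses.

Finally, we compare with Eq.~(\ref{gmo}). Equation~(\ref{Phi}) gives $\phi_\eta=\Phi_{88}+(N^0_\eta/N^8_\eta)\Phi_{80}$. At $\Or(\delta)$, Eq.~(\ref{poly}) gives $\Phi_{80}=-\frac{2\sqrt2}{3}c_1(m_s-\mh)$. Hence
\begin{equation}
\label{fail}
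\phi_\pi+3\phi_\eta-4\phi_K^+=-2\sqrt2\,\frac{N_\eta^0}{N_\eta^8}\,\bigl(\phi_K^+-\phi_\pi\bigr)+\Or(\delta^2).
\end{equation}
This leading effect also follows from the quark-flavor ansatz \cite{FKS,Agaev} with linear mass dependence. For chirality-conserving LCDAs, the decay constants of Ref.~\cite{FKS} give $f_\eta^0/f_\eta^8\approx0.16$ and $w\approx0.94$. The right side is then about $-0.45\,(\phi_K^+-\phi_\pi)$. Replacing $\phi_\eta$ by $\phi_8$ removes this term, together with the unknown OZI-violating coefficient $c_4$.

\section{SU(3) breaking corrections to all orders}

We now keep $N_c=3$ and make no chiral expansion. We fix $\bar m=\tr M/3>0$ and expand in $\e=M-\bar m$, as in Refs.~\cite{QCDSF,Horsley}. The use of flavor permutations follows Ref.~\cite{Horsley}, where the baryon mass matrix was given through cubic order. The decomposition below is a special case of Kostant's theorem \cite{Kostant}, but we derive it directly.

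\subsection{General form of the amplitudes}

The neutral LCDAs are not power series in $\e$, since the $\pi^0$--$\eta$ mixing angle depends on a ratio of mass differences. However, $\Phi$ is a power series. To see this, take the correlator of $O_A$ with the pseudoscalar densities, and integrate its invariant function over a contour in $p^2$ that encloses only the nonet poles. We take $\bar m$ large enough that the $\eta'$ lies below the three-meson threshold at $\e=0$. Up to a constant, the integral is
\begin{equation}
\mathcal K=\sum_PF_P\otimes h_P^* .
\end{equation}
On the contour, the expansion in mass insertions is nonsingular at each order, so $\mathcal K$ is a power series in $\e$. Inserting powers of $p^2$ gives the same conclusion for amplitudes containing $m_P^2$. The matrix $\mathcal K_N=\sum_PN_P\otimes h_P^*$ is likewise a power series, and it is invertible at $\e=0$. Therefore $\Phi=\mathcal K\mathcal K_N^{-1}$ is a power series.

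In this section either choice of $N_P$ can be used for any operator. One may also enclose only the octet poles and keep only traceless matrices. Everything below then holds with the $\eta'$ omitted, so that $\phi_8$ becomes $\phi_\eta$.

Let $(i,j,k)$ be a permutation of $(u,d,s)$. Permuting the flavors together with their masses is a symmetry. It follows that $\phi^+_{ij}$ and $D_{ij}$ are each given by one function of $(m_i,m_j,m_k)$, symmetric in the first two arguments. Similarly, $\phi^-_{ij}$ is antisymmetric and hence divisible by $m_i-m_j$.

At $m_i=m_j$, the matrices $E_{ij}$, $H_{ij}$ and $E_{ji}$ span a triplet of an unbroken SU(2). On this triplet $\Phi(A,B)$ is proportional to $\tr AB$, so $D_{ij}=0$. Being symmetric, $D_{ij}$ is then divisible by $(m_i-m_j)^2$.

A transposition of flavors reflects the $(T_3,T_8)$ plane. Thus $\Phi_{38}-\Phi_{83}$ is totally antisymmetric in the masses, and it is divisible by
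\begin{equation}
V=(m_u-m_d)(m_d-m_s)(m_s-m_u).
\end{equation}

With $e_2=-\frac12\tr\,\e^2$ and $e_3=\det\e$, the eigenvalues of $\e$ obey
\begin{equation}
\e_i+\e_j=-\e_k,\qquad \e_i\e_j=e_2+\e_k^2,\qquad \e_k^3=e_3-e_2\e_k .
\end{equation}
Any series symmetric in $i$ and $j$ therefore reduces to a quadratic polynomial in $\e_k$, whose coefficients are series in $e_2$ and $e_3$. To all orders in the breaking we obtain
\begin{align}
\phi^+_{ij}&=s_0+s_1\e_k+s_2\e_k^2,\nonumber\\
D_{ij}&=(m_i-m_j)^2\,(g_2+g_3\e_k+g_4\e_k^2),\nonumber\\
\label{general}
\Phi_{38}-\Phi_{83}&=V\omega_3,\\
\phi^-_{ij}&=(m_i-m_j)\,(b_1+b_2\e_k+b_3\e_k^2).\nonumber
\end{align}
The subscript of each coefficient is the order at which it first contributes. These ten amplitudes determine $\Phi$ on traceless matrices.

\subsection{Relations through second and third order}

Through second order $D_{ij}=g_2(m_i-m_j)^2$, and $\omega_3$ and $b_3$ do not contribute. We also have the cyclic sums
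\begin{equation}
\label{cyc}
\sum_{\rm cyc}(m_i-m_j)=\sum_{\rm cyc}(m_i-m_j)\,\e_k=0,\qquad \sum_{\rm cyc}(m_i-m_j)\,\e_k^2=-V .
\end{equation}
In terms of $R=(m_s-\mh)/(m_d-m_u)$, we find four relations with errors of $\Or(\e^3)$:
\begin{gather}
\label{second}
\G=\Bigl(2R+\frac1{2R}\Bigr)I_1,\qquad I_1=2R\,I_2,\qquad \Phi_{38}=\Phi_{83},\\
\label{CG}
\phi^-_{\pi^+}+\phi^-_{K^0}+\phi^-_{K^-}=0 .
\end{gather}
The last is the analogue of the Coleman--Glashow relation \cite{CoG}, and its exact remainder is $-Vb_3$. Equations~(\ref{poly}), (\ref{polyodd}) and (\ref{Dc3}) show that all four also hold through NNLO in large-$N_c$ ChPT, loops included, for arbitrary quark mass ratios.

One combination is more accurate. Equations~(\ref{general}) and (\ref{cyc}) give
\begin{equation}
\label{Sigma}
\Sigma\equiv\frac{D_{ud}}{m_u-m_d}+\frac{D_{ds}}{m_d-m_s}+\frac{D_{su}}{m_s-m_u}=-Vg_4 .
\end{equation}
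Put $\Delta=m_s-\mh$ and $t=(m_d-m_u)/2$, so that $V=2t(\Delta^2-t^2)$ and $R=\Delta/2t$. Using Eq.~(\ref{GI}),
\begin{equation}
\Sigma=-\frac{I_2}{2t}+\frac{\Delta I_1-t\,\G/2}{\Delta^2-t^2}.
\end{equation}
Solving for $\G$, we arrive at
\begin{equation}
\label{third}
\Phi_{33}+3\Phi_{88}-2\bigl(\phi^+_{K^+}+\phi^+_{K^0}\bigr)
=4R\,I_1-(4R^2-1)\,I_2+4(m_s-m_u)^2(m_s-m_d)^2g_4 .
\end{equation}
Dropping the last term leaves a GMO relation valid through third order. By Eq.~(\ref{general}), $I_1=\Or(t)$ and $I_2=\Or(t^2)$, so the right side stays finite as $m_d\to m_u$. In that limit it can be evaluated in isospin-symmetric QCD, with one and two insertions of $\bar dd-\bar uu$.

\subsection{Completeness}

Flavor symmetry and charge conjugation put no further constraint on the coefficients in Eq.~(\ref{general}). Writing $\tau_a(A)=\tr[\e^aA]$, we can realize each of them by a covariant bilinear form:
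\begin{itemize}
\item The forms $\tr AB$, $\tr\,\e\{A,B\}$ and $\tr\,\e^2\{A,B\}$ give $\phi^+_{ij}=1$, $-\e_k$ and $-2e_2-\e_k^2$.
\item The forms $\tau_1(A)\tau_1(B)$, $\tau_1(A)\tau_2(B)+\tau_2(A)\tau_1(B)$ and $\tau_2(A)\tau_2(B)$ give $D_{ij}/(m_i-m_j)^2=\frac12$, $-\e_k$ and $\frac12\e_k^2$.
\item The form $\tau_1(A)\tau_2(B)-\tau_2(A)\tau_1(B)$ gives a nonzero constant $\omega_3$.
\item The forms $\tr\,\e[B,A]$, $\tr\,\e^2[B,A]$ and $\tr[\e^2B\e A-\e B\e^2A]$ give $\phi^-_{ij}/(m_i-m_j)=1$, $-\e_k$ and $e_2+\e_k^2$.
\end{itemize}
In each case the other amplitudes vanish, and the form may be multiplied by any series in $e_2$ and $e_3$.

For distinct masses, Eq.~(\ref{general}) is an invertible linear map from the ten coefficients to the ten amplitudes. Consider a linear relation whose weights depend on ratios of mass differences. It holds through order $\nu$ precisely when all coefficients with subscript at most $\nu$ drop out. For $\nu=1,2,3,4$ there are $3,6,9,10$ such coefficients, and hence $7,4,1,0$ independent relations. Equations~(\ref{second}) and (\ref{CG}) are therefore complete, Eq.~(\ref{third}) is unique, and no relation holds through fourth order.

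At a single isospin-symmetric point, $s_0$, $s_1$, $g_2$ and $b_1$ already make $\phi_\pi$, $\phi_K^\pm$ and $\phi_8$ independent. Symmetry can therefore take Eq.~(\ref{gmo}) to second order only with additional input, such as the mass derivatives in Eq.~(\ref{main}) or the isospin violation in Eq.~(\ref{third}).

\section{Evolution of the twist-3 relations}

Twist-3 operators mix with twist-2 operators multiplied by quark masses. This ties the even relations to the odd ones and provides a check. The coupling $f_3$, which is the lowest moment of the three-particle LCDA, obeys at one loop
\begin{equation}
\label{rg}
\mu\frac{d}{d\mu}f_3^{ij}=-\gamma_3f_3^{ij}+\frac{\alpha_sC_F}{\pi}f^{ij}\left[\frac{m_i+m_j}{12}+\frac{m_i-m_j}{20}\,a_1^{ij}\right],\qquad
\gamma_3=\frac{110}{9}\frac{\alpha_s}{4\pi}.
\end{equation}
Here $f^{ij}$ is the decay constant, and $a_1^{ij}=-a_1^{ji}$ is the first Gegenbauer moment at twist 2. References~\cite{BBL,KL} give this evolution for $m_j=0$. The terms in $m_j$ follow by charge conjugation, since the mixing is linear in the masses.

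For diagonal $A$, the first mass term becomes $\tr[\{M,A\}f_P]/12$ and the second is absent. The only other candidate for one-loop mixing is $\tr[MA]\,n^\mu n^\nu G_{\mu\alpha}\widetilde G_\nu{}^\alpha$. It vanishes because $G_{\mu\alpha}\widetilde G_\nu{}^\alpha\propto g_{\mu\nu}$.

We form $\Phi$ for this operator with $N_P=f_P$. The first mass term then contributes in proportion to $\tr[\{M,A\}B]$, which cancels in $D_{ij}$. We are left with
\begin{equation}
\label{rgD}
\mu\frac{d}{d\mu}D_{ij}=-\gamma_3D_{ij}-\frac{\alpha_sC_F}{20\pi}\,(m_i-m_j)\,a_1^{ij}.
\end{equation}
This one-loop equation is exact in the quark masses and in the meson mixing. The product $m\,a_1$ scales as $L^{68/9\beta_0}$, where $L=\alpha_s(\mu)/\alpha_s(\mu_0)$ and $\beta_0=11-2n_f/3$. In the isospin limit, with $a_1^K=a_1^{su}$, the solution is
\begin{equation}
\G(\mu)=L^{55/9\beta_0}\,\G(\mu_0)-\frac{24}{65}\Bigl[L^{55/9\beta_0}-L^{68/9\beta_0}\Bigr]\bigl[(m_s-\mh)\,a_1^K\bigr](\mu_0).
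\end{equation}
Lattice QCD gives $a_1^K=0.0525^{+0.0031}_{-0.0033}$ at 2~GeV \cite{RQCD}. Hence $\G$ cannot vanish at two different scales, and the second-order violation of the GMO relation is indeed present in QCD.

The new relations, in contrast, are preserved by the evolution. The source in Eq.~(\ref{rgD}) is proportional to $(m_i-m_j)^2(b_1+b_2\e_k+b_3\e_k^2)$, which has the form required by Eq.~(\ref{general}). With $\mu\,dm/d\mu=-\gamma_mm$, we find
\begin{equation}
\mu\frac{d}{d\mu}\Sigma=-(\gamma_3-\gamma_m)\,\Sigma-\frac{\alpha_sC_F}{20\pi}\Bigl(a_1^{\pi^+}+a_1^{K^0}+a_1^{K^-}\Bigr).
\end{equation}
The source for the third-order relation at twist 3 is thus exactly the sum in Eq.~(\ref{CG}) at twist 2. Both sides are proportional to $V$, as they must be.

\section{Conclusion}

We have extended the GMO relation for pseudoscalar LCDAs beyond first order, for operators of any twist with one quark pair. When the LCDAs of the nonet are normalized as a matrix, both the mixing angles and the chiral loops drop out through NNLO in large-$N_c$ ChPT. This gives Eqs.~(\ref{main}), (\ref{slope}) and (\ref{resum}), which determine a combination of the $\eta$ and $\eta'$ LCDAs from the pion and kaon alone. Flavor symmetry by itself gives Eq.~(\ref{third}), with an error of fourth order. Neither accuracy can be improved from the same symmetries and inputs.

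Some limitations remain. Equation~(\ref{main}) relies on the $1/N_c$ expansion. Its remainder contains the $m_q^2\ln m_q$ terms noted in Ref.~\cite{CTW}, which we have not computed. Equation~(\ref{third}) is an order-by-order statement about the symmetric point, and we have not established how fast that series converges at the physical masses. Its isospin-violating terms would also need electromagnetic corrections before a comparison with experiment.

Lattice QCD is the natural place to use these results. Existing calculations already follow the pion and kaon moments along several trajectories in the quark mass plane \cite{RQCD}. A fit to Eq.~(\ref{flav}) precise enough to resolve $c_3$ would give $\phi_8$ through NNLO without any disconnected diagram.

\end{document}
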